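\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb, amsmath, cite}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\bfx}{{\bf x}}
\newcommand{\bfy}{{\bf y}}
\newcommand{\bfu}{{\bf u}}
\newcommand{\bfs}{{\bf s}}
\newcommand{\bfX}{{\bf X}}
\newcommand{\bfY}{{\bf Y}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\it Remark}

\begin{document}
\title{Gel'fand-Pinsker Coding for Polish Alphabets\\ Without Random Codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mitran proved that the Gel'fand-Pinsker rate $I(U;Y)-I(U;S)$ is achievable
for Polish alphabets under an input constraint. His proof rests on a theory of
weak* typical sequences. Shorter proofs found since then analyze a random
binned codebook or a Poisson process.

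In this paper, we prove the theorem by one extremal argument. We charge a code
for the output space that its decoding sets occupy, and take a code that
nearly maximizes its total probability of success less this charge. Such a
code is reliable for every message, since otherwise enlarging one decoding set
would pay for itself. No random codebook, binning, or covering, packing or
Markov lemma is needed. The encoder is deterministic, and the Gaussian case is
covered without truncation.

Separately, we give short proofs of Mitran's theorems on weak* typical
sequences. A second penalized maximization replaces the quantization
argument in his large deviations lower bound.
\end{abstract}

\section{Introduction}

When the state of a channel is known in advance to the encoder, the usual way
to exploit it is binning. Each message is given about $e^{nI(U;S)}$ random
auxiliary words, so that one of them matches the state. The total number of
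words is kept below $e^{nI(U;Y)}$, so that the receiver can tell them apart.
This yields the rate $I(U;Y)-I(U;S)$ of Gel'fand and Pinsker \cite{GP}.

The delicate point is that the selected word and the state do not have the
joint law for which the decoder was designed. For finite alphabets, the
Markov lemma deals with this. Mitran \cite{Mitran} carried the method over to
Polish alphabets. He defined typicality through the weak* topology, proved a
Markov lemma and two conditional large deviations bounds, and combined them to
obtain the Gel'fand-Pinsker theorem with an input constraint. That theorem is
Theorem~\ref{thm:gp} below, and it is our main subject.

The contribution of this paper is a proof in which no word is selected from a
random list, so that the delicate point does not arise. Among all codes with
$M$ messages, we take one that nearly maximizes
\begin{align}
 \sum_{m=1}^M \Pr[\text{output lies in } C_m \mid m \text{ sent}]
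 \;-\; \lambda P_Y(C_1\cup\cdots\cup C_M),
\end{align}
where the $C_m$ are its decoding sets, $P_Y$ is a fixed reference law and
$\lambda$ is a price. We compare this code with the codes obtained by
enlarging one decoding set, and integrate the resulting inequality. The
theorem then follows from the law of large numbers.

Several shorter proofs have appeared since \cite{Mitran}. Verd\'u \cite{Verdu}
and Tan \cite{Tan} keep the binned codebook and carry out the covering and
packing steps with information densities. Yassaee, Aref and Gohari \cite{YAG}
also keep it. They make both the encoder and the decoder stochastic, and bound
the average of a product of two random ratios by Jensen's inequality. Li and
El Gamal \cite{LE} reduce the discrete case to the point-to-point coding
theorem through the strong functional representation lemma. The shortest
derivation known to us is that of Li and Anantharam \cite{LA}. It avoids
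sub-codebooks, but it needs a Poisson process on the auxiliary alphabet, the
mapping theorem, and the conditional Poisson matching lemma, which is proved
separately. Each of these proofs builds a random ensemble, designs an encoder
and a decoder for it, analyzes their joint behavior, and then fixes a good
realization. The present proof has none of these steps. Its only coding
ingredient is Lemma~\ref{lem:oneshot}, which uses nothing beyond Fubini's
theorem.

The closest idea in the literature is Feinstein's maximal code
\cite{Feinstein} for channels without state, and our argument is a penalized
form of it. We have not seen this form used before. The two threshold sets to
which we apply it are the customary ones \cite{Verdu,Tan}.

We add two comments on scope. First, the proof needs no continuity of the
channel and no boundedness of the cost, and it controls the maximal
probability of error. It therefore gives somewhat more than the statement in
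\cite{Mitran}. What we claim as new is the proof and not this generality, and
at finite block lengths \cite{LA} gives sharper rates.

Second, the theorems of \cite{Mitran} on typical sequences are of interest in
their own right, so we prove them as well, although our coding theorem does not
use them. Broader notions of typicality were introduced by Raginsky
\cite{Raginsky} and Jeon \cite{Jeon}. Our proof of the Markov lemma is Jeon's
proof of his bounded conditional typicality lemma, with a continuity check
added. Large deviations along a weakly convergent deterministic sequence have
also been studied in probability \cite{DG,Najim}. Our lower bound adapts
exponential tilting, and the quadratic regularization used for Cram\'er's
theorem in \cite[Section 2.2]{DZ}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:info} records
what we need about divergence. Section~\ref{sec:typical} treats typical
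sequences. Section~\ref{sec:coding} proves the main theorem and can be read
directly after Section~\ref{sec:info}. Section~\ref{sec:gauss} treats Gaussian
channels, and Section~\ref{sec:conclusion} concludes. The two large deviations
bounds are proved in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Alphabets and Weak* Convergence}

A random variable $X$ takes values in a Polish space $E_X$ and has law $P_X$.
Sets and functions are Borel, and logarithms are natural. We write $\nu[f]$
for $\int f\,d\nu$ and $\bfx$ for $(x_1,\ldots,x_n)$.

The weak* topology on probability measures is the weakest one that makes
$\nu\mapsto\nu[f]$ continuous for all bounded continuous $f$. Bounded
uniformly continuous functions give the same topology
\cite[Theorem II.6.1]{Parthasarathy}. Hence every neighborhood of a law $P$
contains a set of the form
\begin{align}
 \{\nu : |\nu[f_j]-P[f_j]|<\eta \text{ for } j=1,\ldots,k\},
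 \label{eq:basic}
\end{align}
where $\eta>0$ and the $f_j$ are uniformly continuous with values in $[0,1]$.
Products of alphabets carry the sum of the metrics.

\subsection{Channels and Channel Inputs}

A transition kernel $W(\cdot|x)$ acts on a sequence independently letter by
letter. The joint law of an input $X\sim P_X$ and its output is
$P_X\otimes W$. As in \cite{Mitran}, a kernel is called a {\em channel} if
$x\mapsto W(\cdot|x)$ is weak* continuous.

An {\em input constraint} is a pair $(g,\Gamma)$ with $g:E_X\to\reals$ and
$\Gamma\in\reals$. It admits the sequences with
$\frac1n\sum_\ell g(x_\ell)<\Gamma$. In \cite{Mitran}, $g$ is bounded and
continuous. Here it is arbitrary, and the condition $E[g(X)]<\Gamma$ is
understood to include the integrability of $g(X)$.

\section{Information Measures}
\label{sec:info}

\subsection{Definitions}

The divergence of two laws is
\begin{align}
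 D(P\|Q)=\sup_{\Pi}\sum_{J\in\Pi}P(J)\log\frac{P(J)}{Q(J)},
 \label{eq:div}
\end{align}
where $\Pi$ ranges over finite partitions, and
$I(X;Y)=D(P_{XY}\|P_X\times P_Y)$. We also use the usual integral formula
\cite[Lemma 5.2.3]{Gray}: if $D(P\|Q)<\infty$, then $P\ll Q$, and
$\log(dP/dQ)$ is $P$-integrable with mean $D(P\|Q)$.

\subsection{A Test Function}

The next lemma is one half of the Donsker-Varadhan formula (see
\cite[Lemma 6.2.13]{DZ}). It lets us treat finite and infinite divergence
together.

\begin{lemma}
\label{lem:test}
If $t<D(P\|Q)$, there is a bounded function $h$ with $P[h]>t$ and $Q[e^h]=1$.
\end{lemma}

\begin{IEEEproof}
Take a partition whose sum in \eqref{eq:div} exceeds $t$. On each cell $J$,
let $h_L$ be $\log(P(J)/Q(J))$ clipped to $[-L,L]$, with $h_L=-L$ if $P(J)=0$.
As $L\to\infty$, $P[h_L]$ tends to that sum, and $Q[e^{h_L}]$ tends to a limit
that is at most $1$. Take $h=h_L-\log Q[e^{h_L}]$ with $L$ large.
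\end{IEEEproof}

\section{Weak* Typical Sequences}
\label{sec:typical}

This section recovers the results of \cite[Section IV]{Mitran}. It is not used
in Sections~\ref{sec:coding} and \ref{sec:gauss}.

\subsection{Definitions}

Fix any metric $d$ for the weak* topology, and let
$P_\bfx=\frac1n\sum_\ell\delta_{x_\ell}$ be the empirical law of $\bfx$.

\begin{definition}[\cite{Mitran}]
The set of $(P,\epsilon)$-typical sequences of length $n$ is
$A^n_\epsilon(P)=\{\bfx : d(P_\bfx,P)<\epsilon\}$. A pair $(\bfx,\bfy)$ is
treated as a sequence over $E_X\times E_Y$, with empirical law
$P_{\bfx,\bfy}$.
\end{definition}

\subsection{Consistency Properties}

Taking a marginal is weak* continuous, as is integrating a bounded continuous
cost. So the components of a sufficiently typical pair are typical, and a
sufficiently typical sequence has nearly the expected cost. The remaining
property is the Markov lemma, for which we follow \cite{Jeon}.

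\begin{theorem}
\label{thm:markov}
Let $W$ be a channel and $G$ an open set containing $P_X\otimes W$, for
example a $d$-ball centered there. There are $\bar\epsilon,c,K>0$ such that,
for every $n$ and every input $\bfx\in A^n_{\bar\epsilon}(P_X)$, the output
$\bfY$ satisfies
\begin{align}
 \Pr[P_{\bfx,\bfY}\notin G]\le Ke^{-cn}.
\end{align}
\end{theorem}

\begin{IEEEproof}
We may assume that $G$ is the set \eqref{eq:basic} with $P=P_X\otimes W$. Let
$\bar f_j(x)=\int f_j(x,y)\,W(dy|x)$. This function is continuous, since
\begin{align*}
 |\bar f_j(x')-\bar f_j(x)|\le \sup_y|f_j(x',y)-f_j(x,y)|
 +\left|\int f_j(x,y)\,\big(W(dy|x')-W(dy|x)\big)\right|
\end{align*}
and both terms vanish as $x'\to x$. Also $P_X[\bar f_j]=P[f_j]$. So we can
choose $\bar\epsilon$ such that $\bfx\in A^n_{\bar\epsilon}(P_X)$ implies
$|P_\bfx[\bar f_j]-P[f_j]|<\eta/2$ for all $j$.

Now $P_{\bfx,\bfY}[f_j]$ is an average of $n$ independent $[0,1]$-valued
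variables, and its mean is $P_\bfx[\bar f_j]$. By Hoeffding's inequality
\cite{Hoeffding}, it differs from this mean by $\eta/2$ or more with
probability at most $2e^{-n\eta^2/2}$. Sum over $j$.
\end{IEEEproof}

\begin{remark}
If $P_{\bfx^{n_i}}\to P_X$ along lengths $n_1<n_2<\cdots$, the Borel-Cantelli
lemma gives $P_{\bfx^{n_i},\bfY^{n_i}}\to P_X\otimes W$ almost surely. For a
Markov chain $X-Y-Z$, apply the theorem to $W_{Z|Y}$ regarded as a channel
with input $(x,y)$. A one-point input alphabet shows that i.i.d.\ sequences
are typical with probability tending to $1$.
\end{remark}

\subsection{Large Deviations}

Let $Q$ be a law on $E_X\times E_Y$ with second marginal $P_Y$. Let $\bfX$ be
i.i.d.\ with some law $\mu$, and put $D=D(Q\|\mu\times P_Y)$.

\begin{theorem}
\label{thm:ub}
For each real $t<D$ there is an $\epsilon_0>0$ such that, for all
$\epsilon\le\epsilon_0$, all $n$ and all $\bfy\in E_Y^n$,
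\begin{align}
 \Pr[(\bfX,\bfy)\in A^n_\epsilon(Q)]\le e^{-nt}.
\end{align}
\end{theorem}

\begin{theorem}
\label{thm:lb}
For all $\epsilon,\delta>0$ there are $\bar\epsilon>0$ and $N$ such that, for
all $n\ge N$ and all $\bfy\in A^n_{\bar\epsilon}(P_Y)$,
\begin{align}
 \Pr[(\bfX,\bfy)\in A^n_\epsilon(Q)]\ge \tfrac12 e^{-n(D+\delta)}.
\end{align}
\end{theorem}

Both proofs are in the Appendix. With $Q=P_{XY}$ and $\mu=P_X$ we have
$D=I(X;Y)$, and we obtain the two conditional bounds of
\cite[Section IV-C]{Mitran}. When $E_Y$ is a single point, we obtain the
unconditional theorem of that section.

\section{Coding Theorems}
\label{sec:coding}

\subsection{Point-to-Point Channel}

The point-to-point theorem of \cite{Mitran} says that rates below $I(X;Y)$ are
achievable whenever $E[g(X)]<\Gamma$. It is the case of Theorem~\ref{thm:gp}
in which $S$ is constant and $U=X$.

This case also explains the method. Feinstein \cite{Feinstein} attaches to
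each input $u$ a set $B_u$ of likely outputs. He makes $u$ a new codeword
whenever the unused part of $B_u$ still catches its output with high
probability. When there is a state, a single $u$ may suit only an
exponentially small fraction of the states, so it cannot carry a message
alone. It can still improve a message slightly while using very little output
space. A price on output space lets us compare these two small quantities.

\subsection{Gel'fand-Pinsker Channels}

Let $W(\cdot|x,s)$ be a transition kernel, and let the states be i.i.d.\ with
law $P_S$, independently of the message. A code of length $n$ with $M$
messages has an encoder $\{1,\ldots,M\}\times E_S^n\to E_X^n$, all of whose
values meet the input constraint, and a decoder $E_Y^n\to\{1,\ldots,M\}$. A
rate $R\ge0$ is achievable if there are codes with $\frac1n\log M_n\to R$
whose probability of error tends to $0$.

\begin{theorem}
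\label{thm:gp}
Under the input constraint $(g,\Gamma)$, every rate
\begin{align}
 R<\sup_{P_{U|S},\,W_{X|US}\,:\;E[g(X)]<\Gamma} I(U;Y)-I(U;S)
\end{align}
is achievable, and the probability of error vanishes uniformly over the
messages. Here $P_{U|S}$ and $W_{X|US}$ range over all transition kernels with
$I(U;S)<\infty$.\footnote{If $I(U;S)=\infty$, the difference is $-\infty$ or
undefined. The value $I(U;Y)=\infty$ is allowed.}
\end{theorem}

We first consider a single use of $W$. Let $P_{US}$ have density $q$ with
respect to $P_U\times P_S$. Let $X=\xi(U,S)$ for some function $\xi$, and given
$(U,S)$ let $Y$ have law $W(\cdot|X,S)$. These variables serve only as a
reference, and their law does not depend on any code.

\begin{lemma}
\label{lem:oneshot}
Let $F\subset E_X$ be nonempty and let $a,b>0$. Put
$A=\{(u,s): q(u,s)\le a,\ \xi(u,s)\in F\}$, and let $B\subset E_U\times E_Y$
satisfy $(P_U\times P_Y)(B)\le b$. For every $M$ there is a code with $M$
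messages and inputs in $F$ for which each message has probability of error at
most
\begin{align}
 P_{US}(A^c)+P_{UY}(B^c)+3\sqrt{Mab}.
 \label{eq:oneshot}
\end{align}
\end{lemma}

\begin{IEEEproof}
Describe a code by maps $f_1,\ldots,f_M:E_S\to F$ and disjoint sets
$C_1,\ldots,C_M\subset E_Y$ with union $C$. The decoder answers $m$ on $C_m$,
and answers $1$ outside $C$. In state $s$, message $m$ is then decoded
correctly with probability at least $v_m(s)=W(C_m|f_m(s),s)$. With
$\lambda=\sqrt{M/(ab)}$, define the {\em profit} of the code as
\begin{align}
 \sum_{m=1}^M E[v_m(S)]-\lambda P_Y(C).
\end{align}
The profit is at most $M$, and it is $0$ when all the $C_m$ are empty. So we
can fix a code whose profit is nonnegative and within $\lambda b$ of the
supremum. Nonnegativity gives $P_Y(C)\le M/\lambda$.

Fix a message $m$. Let $B_u=\{y:(u,y)\in B\}$, and put
\begin{align*}
 w(u,s)=W(B_u\setminus C\,|\,\xi(u,s),s),\qquad
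 \Delta(u,s)=\one_A(u,s)\max\{w(u,s)-v_m(s),\,0\}.
\end{align*}
For any one $u$, we may alter the code by adding $B_u\setminus C$ to $C_m$,
and replacing $f_m(s)$ by $\xi(u,s)$ wherever $\Delta(u,s)>0$. The decoding
sets stay disjoint and the inputs stay in $F$. This raises $v_m(s)$ by at least
$\Delta(u,s)$, leaves the other $v_{m'}$ unchanged, and raises $P_Y(C)$ by at
most $P_Y(B_u)$. The profit cannot rise by more than $\lambda b$, so
\begin{align}
 \int\Delta(u,s)\,P_S(ds)\le\lambda P_Y(B_u)+\lambda b
 \qquad\text{for every } u.
\end{align}
Integrate with respect to $P_U$. Since $q\le a$ wherever $\Delta>0$, we get
\begin{align}
 E[\Delta(U,S)]=\iint q\,\Delta\;dP_S\,dP_U\le 2\lambda ab.
\end{align}
Finally, $v_m(s)\ge w(u,s)-\Delta(u,s)-\one_{A^c}(u,s)$ for all $(u,s)$, and
$E[w(U,S)]=\Pr[(U,Y)\in B,\ Y\notin C]$. Therefore
\begin{align*}
 E[v_m(S)]\ge 1-P_{UY}(B^c)-M/\lambda-2\lambda ab-P_{US}(A^c),
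\end{align*}
and $M/\lambda+2\lambda ab=3\sqrt{Mab}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gp}]
Fix kernels with $E[g(X)]<\Gamma$ and $R<I(U;Y)-I(U;S)$. We may assume that
$X=\xi(U,S)$. Indeed, any kernel into a Polish space is realized by a
measurable function of its input and of an independent variable $T$ that is
uniform on $[0,1]$ \cite[Lemma 3.22]{Kallenberg}. Replacing $U$ by $(U,T)$
leaves $I(U;S)$ unchanged and does not decrease $I(U;Y)$.

Choose $\alpha>I(U;S)$ and $\beta<I(U;Y)$ with $R+\alpha<\beta$. Let
$q=dP_{US}/d(P_U\times P_S)$. By Lemma~\ref{lem:test}, take a bounded $h$ with
$E[h(U,Y)]>\beta$ and $(P_U\times P_Y)[e^h]=1$. Apply Lemma~\ref{lem:oneshot}
to $n$ independent copies of $(U,S,X,Y)$, with $M=\lceil e^{nR}\rceil$,
$a=e^{n\alpha}$, $b=e^{-n\beta}$, and with $F$ the set of admissible input
sequences. This set is nonempty because some letter has $g(x)<\Gamma$. The
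other two sets are
\begin{align*}
 A&=\Big\{(\bfu,\bfs):\ \sum_\ell\log q(u_\ell,s_\ell)\le n\alpha,\ \
      \sum_\ell g(\xi(u_\ell,s_\ell))<n\Gamma\Big\},\\
 B&=\Big\{(\bfu,\bfy):\ \sum_\ell h(u_\ell,y_\ell)\ge n\beta\Big\}.
\end{align*}
Markov's inequality, applied to $\exp\sum_\ell h(u_\ell,y_\ell)$, gives
$(P_U\times P_Y)^n(B)\le b$, as required. The first two terms of
\eqref{eq:oneshot} tend to $0$ by the weak law of large numbers. The third
tends to $0$ because $R+\alpha<\beta$.
\end{IEEEproof}

\section{The Gaussian Case}
\label{sec:gauss}

Since $g$ need not be bounded, Theorem~\ref{thm:gp} applies directly to
$g(x)=x^2$. Let $Y=X+S+Z$, where $S$ is Gaussian and the independent noise is
$Z\sim{\cal N}(0,\sigma^2)$ with $\sigma^2>0$. Following Costa \cite{Costa},
take $X\sim{\cal N}(0,p)$ independent of $S$ with $0<p<\Gamma$, and take
$U=X+cS$ with $c=p/(p+\sigma^2)$. Then $U-cY=(1-c)X-cZ$ is uncorrelated with
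$Y$, and hence independent of it. Its variance is $p\sigma^2/(p+\sigma^2)$.
Thus
\begin{align}
 I(U;Y)-I(U;S)=\frac12\log\frac{{\rm Var}(U|S)}{{\rm Var}(U|Y)}
 =\frac12\log\Big(1+\frac{p}{\sigma^2}\Big).
\end{align}
Letting $p\uparrow\Gamma$ shows that all rates below
$\frac12\log(1+\Gamma/\sigma^2)$ are achievable. The choice $S=0$ gives the
point-to-point Gaussian channel.

\section{Conclusion}
\label{sec:conclusion}

The Gel'fand-Pinsker theorem for Polish alphabets follows from the near
optimality of one code under a price on output space. The quantity $I(U;Y)$
controls the space needed to enlarge a decoding set, and $I(U;S)$ controls the
improvement that the enlargement brings. The weak* typicality theorems are not
needed for this, and they have short proofs of their own.

\appendix

For a bounded continuous $h$ on $E_X\times E_Y$, let
\begin{align}
 h^*(x,y)=h(x,y)-\log\int e^{h(x',y)}\,\mu(dx').
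\end{align}
By dominated convergence, $h^*$ is bounded and continuous, and
$e^{h^*(x,y)}\mu(dx)$ is a channel from $E_Y$ to $E_X$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ub}]
By Lemma~\ref{lem:test}, some bounded $h$ satisfies
$Q[h]-\log\big((\mu\times P_Y)[e^h]\big)>t$. We may take $h$ continuous,
because $h$ is a limit in $L^1(Q+\mu\times P_Y)$ of continuous functions with
the same uniform bound, and both integrals converge along such a sequence.
Since $Q$ has second marginal $P_Y$, Jensen's inequality gives
\begin{align}
 Q[h^*]\ge Q[h]-\log\big((\mu\times P_Y)[e^h]\big)>t.
\end{align}
Choose $\epsilon_0$ such that $d(\nu,Q)<\epsilon_0$ implies $\nu[h^*]>t$. Then
$(\bfX,\bfy)\in A^n_\epsilon(Q)$ forces
$\exp\sum_\ell h^*(X_\ell,y_\ell)>e^{nt}$. The left side has mean $1$ for
every $\bfy$, so Markov's inequality gives the result.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lb}]
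We may assume that $D<\infty$. The conditional law of $X$ given $Y$ under $Q$
need not be a channel, so we first find a channel to take its place.

By \eqref{eq:basic}, there are a bounded continuous
$f:E_X\times E_Y\to\reals^k$ and an $\eta>0$ such that $|\nu[f]-Q[f]|<\eta$,
in the Euclidean norm, implies $d(\nu,Q)<\epsilon$. For $\theta\in\reals^k$
let
\begin{align*}
 h_\theta=(\theta\cdot f)^*,\qquad
 V_\theta(dx|y)=e^{h_\theta(x,y)}\mu(dx),\qquad
 Q_\theta(dx,dy)=V_\theta(dx|y)P_Y(dy).
\end{align*}
The function $\theta\mapsto Q[h_\theta]$ vanishes at $0$. As $f$ is bounded,
we may differentiate under the integrals, and the gradient is
$Q[f]-Q_\theta[f]$. Moreover $Q[h_\theta]\le D$, because with
$r=dQ/d(\mu\times P_Y)$, Jensen's inequality gives
\begin{align*}
 Q[h_\theta]-D\le\log Q[e^{h_\theta}/r]
 \le\log\big((\mu\times P_Y)[e^{h_\theta}]\big)=0.
\end{align*}

Choose $\kappa>0$ with $2\sqrt{\kappa D}<\eta$. The function
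$Q[h_\theta]-\kappa|\theta|^2$ is continuous and tends to $-\infty$ as
$|\theta|\to\infty$, so we can fix a maximizer $\theta$. The maximum is
nonnegative, so $\kappa|\theta|^2\le D$. The gradient vanishes there, so
$Q[f]-Q_\theta[f]=2\kappa\theta$. Since $Q$ and $Q_\theta$ have the same
second marginal, it follows that
\begin{align}
 |Q_\theta[f]-Q[f]|\le2\sqrt{\kappa D}<\eta,\qquad
 Q_\theta[h_\theta]=Q[h_\theta]-2\kappa|\theta|^2\le D.
\end{align}
Thus $Q_\theta$ lies in the open set
$G=\{\nu: d(\nu,Q)<\epsilon,\ \nu[h_\theta]<D+\delta\}$.

Apply Theorem~\ref{thm:markov} to the channel $V_\theta$, with the roles of
$X$ and $Y$ exchanged. It gives $\bar\epsilon$ and $N$ such that, for $n\ge N$
and $\bfy\in A^n_{\bar\epsilon}(P_Y)$, the set
$H=\{\bfx:P_{\bfx,\bfy}\in G\}$ has probability at least $1/2$ under
$\prod_\ell V_\theta(\cdot|y_\ell)$. On $H$, the density of this product law
with respect to $\mu^n$ is
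$\exp(nP_{\bfx,\bfy}[h_\theta])\le e^{n(D+\delta)}$. Hence
$\mu^n(H)\ge\frac12e^{-n(D+\delta)}$. Every $\bfx\in H$ has
$(\bfx,\bfy)\in A^n_\epsilon(Q)$, which completes the proof.
\end{IEEEproof}

\end{document}
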